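\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,framed,parskip}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\pI}{\mathrm{I}}
\newcommand{\pII}{\mathrm{II}}
\newcommand{\pIII}{\mathrm{III}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\bpf}{\textsl{Proof}:\\}
\newcommand{\epf}{\hspace*{\fill}$\Box$\par}

\title{From $\Z_3$-orbifold K3s to the Mathieu groups\\
through the plane of fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

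\begin{document}
\maketitle

\begin{abstract}
Budzik, Taormina, Ungureanu, Wendland and Zadeh determined the symmetry group of
$\Z_3$-orbifold K3 surfaces, realised it by explicit permutations in $M_{12}$ and
$M_{24}$, and showed that it generates $M_{24}$ together with the symmetries of Kummer
surfaces. We give a short proof of these results. The symmetries and the Kummer-like
lattice are read off from one universal covering. Both Golay codes are then written
down in terms of the affine plane formed by the nine fixed points, so that the
permutations are just the action on its points and lines. The proof uses neither the
Torelli Theorem nor the gluing of the K3 lattice, and it requires no computer.
\end{abstract}

\section{Motivation and Summary of Results}

A finite group of symplectic automorphisms of a K3 surface embeds in the Mathieu group
$M_{23}$. This theorem of Mukai \cite{mukai} was reproved by Kondo \cite{kondo}, who
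transferred the group action to a Niemeier lattice. After the elliptic genus of K3 was
found to be related to the larger group $M_{24}$ \cite{eot}, Taormina and Wendland
proposed to combine the symmetry groups of different K3 surfaces inside $M_{24}$. For
Kummer surfaces they obtained the stabilizer $(\Z_2)^4\rtimes A_8$ of an octad
\cite{tw11,tw13}. Budzik, Taormina, Ungureanu, Wendland and Zadeh \cite{btuwz} then
treated $\Z_3$-orbifolds, whose symmetries supply the missing generators.

Their proof begins by gluing the integral K3 cohomology from two sublattices. The
symmetries are found with the Torelli Theorem and Fujiki's classification of torus
automorphisms, and a second gluing carries them to a Niemeier lattice. The permutations
of $24$ elements are reconstructed, a cycle or two at a time, from a list of $29$
octads. The purpose of this note is to reach the same conclusions directly.

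Let $T$ be a complex two-torus with a symplectic automorphism of order $3$ that has a
fixed point, and let $X$ be the minimal resolution of $T/\Z_3$. Let $\wt\omega$ be the
degenerate K\"ahler class on $X$ induced by a $\Z_3$-invariant K\"ahler class on $T$. A
\textsc{symmetry} is an automorphism of $X$ that fixes $\wt\omega$ and the holomorphic
volume form. We write $G$ for the group of symmetries. The \textsc{Kummer-like lattice}
$P$ is the primitive closure in $H^2(X,\Z)$ of the span of the exceptional curves. We
prove the following statements, which are due to \cite{btuwz}.

\begin{enumerate}
\item All symmetries come from $T$, and they act faithfully on the nine fixed points.
The group $G$ is $(\Z_3)^2\rtimes\Z_4$ or $(\Z_3)^2\rtimes\Z_2$. If $T$ is the product
of two elliptic curves of modulus $e^{2\pi i/3}$, as in \cite{btuwz}, then the first
case occurs exactly when the factors have equal volumes (proposition \ref{symmetries}).
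\item The lattice $P(-1)$ embeds primitively in the Niemeier lattice $N$ of type
$A_2^{12}$. The embedding is unique up to automorphisms of $N$, and no other Niemeier
lattice admits one (proposition \ref{embedding}).
\item The action of $G$ on $P$ extends to $N$. This yields injective homomorphisms
$\Theta\colon G\to M_{12}$ and $\vartheta\colon G\to M_{12}\subset M_{24}$, given by
the very permutations listed in \cite{btuwz} (corollary \ref{inM12} and proposition
\ref{inM24}).
\item The group $\vartheta(G)$ and the combined symmetry group of the Kummer surfaces
generate $M_{24}$ (theorem \ref{generation}).
\end{enumerate}

No result of \cite{btuwz} enters the proofs; we take from there only the labelling
conventions. That paper also describes the orthogonal complement of $P$ and the
non-primitive embeddings of $P(-1)$. These are not needed for the statements above, and
we do not revisit them.

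Several of our ideas have precedents. Lifting automorphisms to the torus is classical
for Kummer surfaces (cf.\ \cite{nikulin}). For order $3$, Kohel, Roulleau and Sarti
\cite[\S2.2]{krs} lift isomorphisms of configurations of exceptional curves by means of
Barth's triple cover \cite{barth}. We use the universal cover instead, which requires
no divisibility statement and which also computes $P$. The lattice $P$ goes back to
Bertin \cite{bertin}, and Barth \cite{barth} described its glue code through the affine
plane of order $3$. The link between a primitive closure and the first homology of the
complement appears in Xiao \cite[Lemma 2]{xiao}. Havlicek \cite{havlicek} relates the
ternary Golay code to quadratic forms over $\F_3$. Our model of the binary Golay code
is the classical construction from the projective plane over $\F_4$
\cite[Ch.~11]{cs}, rewritten in terms of a Hesse configuration; Shimada
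\cite[\S5]{shimada} describes a code of length $21$ in a similar way. Two steps follow
\cite{btuwz}: the argument on roots in proposition \ref{embedding}, and the final
appeal to the maximality of the octad group. Our contribution is to derive all four
statements from the one covering and the one affine plane.

Section \ref{sec:geometry} contains the geometry, and section \ref{sec:mathieu} the
passage to the Mathieu groups. Appendix \ref{app:facts} states the textbook facts on
codes and lattices that we use. Appendix \ref{app:labels} checks that our labels agree
with those of \cite{btuwz}.

\section{The geometry of $\Z_3$-orbifold K3s}\label{sec:geometry}

In subsection \ref{sub:cover} we identify the universal cover of the complement of the
exceptional curves. The characters of its deck group give the lattice $P$ in subsection
\ref{sub:P}. The normalizer of the deck group gives the symmetries in subsection
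\ref{sub:sym}.

\subsection{The orbifold construction and its universal cover}\label{sub:cover}

In suitable coordinates, $T=\C^2/L$ and $\Z_3$ is generated by
$g=\diag(\xi,\xi^{-1})$, where $\xi=e^{2\pi i/3}$. We allow any lattice $L$ with
$gL=L$. The \textsc{product torus} is the case $L=\Z[\xi]^2$. Put
\[
\Gamma:=L\rtimes\langle g\rangle,\qquad F:=(1-g)^{-1}L,\qquad \Pi:=F/L .
\]
The points of $\C^2$ with non-trivial stabilizer in $\Gamma$ are those of $F$. The
stabilizer of $p\in F$ is generated by
\[
g_p\colon z\longmapsto gz+(1-g)p .
\]
Thus $\Pi$ is the set of fixed points in $T$. As a group it has order
$\det_\R(1-g)=9$, and it is annihilated by $3=(1-g)(1-g^2)$. Hence $\Pi\cong\F_3^2$.

It is classical that $X$ is a K3 surface with volume form induced by $dz_1\wedge dz_2$
\cite{si,bertin}. In coordinates centred at a fixed point $t\in\Pi$, the resolution has
the three charts
\[
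(z_1^3,\;z_2/z_1^2),\qquad (z_1^2/z_2,\;z_2^2/z_1),\qquad (z_1/z_2^2,\;z_2^3).
\]
There are two exceptional $(-2)$-curves $E_t^{(1)},E_t^{(2)}$, which meet transversally
in one point. We number them so that the image of the $z_k$-axis, a curve with
coordinate $z_k^3$, meets $E_t^{(k)}$ transversally. Let $D$ be the union of all $18$
exceptional curves. Removing a discrete set leaves $\C^2$ simply connected, so
\begin{equation}\label{cover}
\C^2\setminus F\longrightarrow X\setminus D
\quad\text{is the universal covering, with deck group }\Gamma .
\end{equation}

An invariant K\"ahler class on $T$ contains a unique constant form $\omega_T$. By
$g$-invariance, this form belongs to a Hermitian form $V_1|z_1|^2+V_2|z_2|^2$ with
$V_1,V_2>0$. Up to an irrelevant positive factor, $\wt\omega$ is the image of
$[\omega_T]$ under
\begin{equation}\label{pullback}
H^2(T,\R)^{\Z_3}=H^2(T/\Z_3,\R)=H^2(X,D;\R)\longrightarrow H^2(X,\R).
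\end{equation}
This map is injective, because $H^1(D,\R)=0$.

\subsection{The Kummer-like lattice}\label{sub:P}

Let $R\cong A_2^9(-1)$ be the lattice spanned by the $E_t^{(k)}$, and put
$e_t:=\frac13\bigl(E_t^{(1)}+2E_t^{(2)}\bigr)$. The $e_t$ identify $R^*/R$ with the
space $\F_3^\Pi$ of functions $\Pi\to\F_3$.

\begin{framed}
\begin{Proposition}\label{latticeP}
The subspace $P/R\subset R^*/R=\F_3^\Pi$ is the space $\m A$ of affine functions on
$\Pi$.
\end{Proposition}
\end{framed}
\bpf
We identify $H^2(X,\Z)$ with $H_2(X,\Z)$. Since $P\subset R^*$, we have $3P\subset R$.
Hence the kernel of $R/3R=H_2(D,\F_3)\to H_2(X,\F_3)$ is $3P/3R$. By the exact sequence
of the pair $(X,D)$, Lefschetz duality and \eqref{cover}, this kernel is the image of
\[
\Hom(\Gamma,\F_3)=H^1(X\setminus D,\F_3)\cong H_3(X,D;\F_3)
\stackrel{\partial}{\longrightarrow}H_2(D,\F_3).
\]
Up to an overall sign, this map sends $\chi$ to the cycle in which the coefficient of
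each curve is the value of $\chi$ on a positively oriented meridian of that curve.

A meridian of $E_t^{(k)}$ is a small circle in the coordinate $z_k^3$ on the image of
the $z_k$-axis. It lifts to an arc from $z_k$ to $\xi z_k$. With $t=p+L$, it therefore
represents $g_p$ if $k=1$ and $g_p^{-1}$ if $k=2$. Since
$E_t^{(1)}-E_t^{(2)}\equiv 3e_t \bmod 3R$, the space $P/R$ consists of the functions
\[
p+L\longmapsto\chi(g_p)=\chi(g)+\chi\bigl((1-g)p\bigr),
\qquad\chi\in\Hom(\Gamma,\F_3).
\]
A character $\chi$ amounts to an arbitrary value $\chi(g)$ together with an arbitrary
linear form on $L/(1-g)L$. As $1-g$ maps $\Pi$ isomorphically onto $L/(1-g)L$, we
obtain exactly the affine functions.
\epf

\subsection{The symmetry group}\label{sub:sym}

For coordinates $(x,y)$ on $\Pi$, consider the affine maps
\[
\alpha^1(x,y)=(x+1,y),\qquad\alpha^2(x,y)=(x,y+1),\qquad\beta(x,y)=(-y,x).
\]
They generate a group $(\Z_3)^2\rtimes\Z_4$. Let $\eps$ be its character with
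$\eps(\alpha^1)=\eps(\alpha^2)=1$ and $\eps(\beta)=-1$.

\begin{framed}
\begin{Proposition}\label{symmetries}
Every symmetry of $X$ is induced by an affine automorphism of $T$. The group $G$ acts
faithfully on $\Pi$, in suitable coordinates as
\[
\langle\alpha^1,\alpha^2,\beta\rangle\cong(\Z_3)^2\rtimes\Z_4\qquad\text{or}\qquad
\langle\alpha^1,\alpha^2,\beta^2\rangle\cong(\Z_3)^2\rtimes\Z_2 .
\]
A symmetry $f$ maps $E_t^{(k)}$ to $E_{f(t)}^{(k)}$ if $\eps(f)=1$, and to
$E_{f(t)}^{(3-k)}$ if $\eps(f)=-1$. For the product torus, the first group occurs if
and only if $V_1=V_2$.
\end{Proposition}
\end{framed}
\bpf
The class $\wt\omega$ has degree zero on the components of $D$. On any other
irreducible curve, its degree is a positive multiple of the area of a curve in $T$.
Hence a symmetry $f$ preserves $D$. By \eqref{cover}, it lifts to a biholomorphic map
$\wt f$ of $\C^2\setminus F$ that normalizes $\Gamma$. Hartogs' Theorem extends $\wt f$
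holomorphically to $\C^2$. All elements of $\Gamma\setminus L$ have order $3$, so
$\wt f$ also normalizes $L$. Its derivative is therefore $L$-periodic, hence constant,
and $\wt f(z)=Az+b$.

An invertible affine map $z\mapsto Az+b$ normalizes $\Gamma$ if and only if $b\in F$,
$AL=L$ and $AgA^{-1}=g^{\pm1}$. Every such map induces an automorphism of $T/\Z_3$ and
thus of its minimal resolution. This automorphism is trivial exactly when the map lies
in $\Gamma$. It fixes the volume form exactly when $\det A=1$, and by the injectivity
of \eqref{pullback} it fixes $\wt\omega$ exactly when $A^*\omega_T=\omega_T$.
Consequently
\[
G=\Pi\rtimes\bigl(\m D/\langle g\rangle\bigr),\qquad
\m D:=\{A\in\mathrm{SL}_2(\C)\mid AL=L,\ AgA^{-1}=g^{\pm1},\ A^*\omega_T=\omega_T\}.
\]

The group $\m D$ is finite, since it preserves a lattice and a metric. Its elements
preserve or exchange the two eigenlines of $g$, so they are diagonal or antidiagonal.
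This gives the action on the $E_t^{(k)}$, once we see that the antidiagonal elements
are those with $\eps=-1$.

The diagonal elements form a cyclic group, generated by some $\diag(u,\bar u)$ with $u$
a root of unity. The trace $2(u+\bar u)$ on $L$ is an integer, so $u$ has order
$1,2,3,4$ or $6$. This cyclic group contains $-g$, which has order $6$, so it equals
$\langle-g\rangle$. If $\m D$ has no other elements, then $\m D/\langle g\rangle$ is
generated by $-1$, which acts on $\Pi$ as $\beta^2$. Otherwise, take an antidiagonal
$B\in\m D$. Then $\det B=1$ gives $B^2=-1$, so $B$ generates
$\m D/\langle g\rangle\cong\Z_4$. As $-1$ is not a square in $\F_3$, any non-zero
$v\in\Pi$ gives a basis $(v,Bv)$, and in this basis $B$ acts as $\beta$. In both cases
the action of $G$ on $\Pi$ is faithful.

For the product torus, the non-zero entries of an antidiagonal $B$ with $BL=L$ are
units of $\Z[\xi]$. They have modulus $1$, so $B^*\omega_T=\omega_T$ forces $V_1=V_2$.
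Conversely, if $V_1=V_2$, then $B(z_1,z_2)=(-z_2,z_1)$ belongs to $\m D$.
\epf

For the product torus we take $v=\bigl(\frac{2+\xi}{3},0\bigr)$ and
$Bv=\bigl(0,\frac{2+\xi}{3}\bigr)$ as the basis of $\Pi$. Then $\alpha^1$, $\alpha^2$
and $\beta$ are the symmetries that carry these names in \cite{btuwz}.

\section{The symmetries as elements of the Mathieu groups}\label{sec:mathieu}

The rest of the argument takes place in the plane $\Pi$. Its twelve lines fall into
four \textsc{directions}, which we name after the linear forms $x$, $y$, $x+y$, $x-y$
that are constant on them. The four directions can be split into two pairs in three
ways. We call these the \textsc{pairings}:
\[
\pI=\{x,\,x+y\mid y,\,x-y\},\qquad\pII=\{x,\,x-y\mid y,\,x+y\},\qquad
\pIII=\{x,\,y\mid x+y,\,x-y\}.
\]
The group $G$ fixes each pairing, because translations fix all directions and $\beta$
acts on the directions as a double transposition. We shall build the ternary and the
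binary Golay code on the sets
\[
\Delta:=\Pi\sqcup\{\pI,\pII,\pIII\}\qquad\text{and}\qquad
\Omega:=\Delta\sqcup\{\text{lines of }\Pi\},
\]
which have $12$ and $24$ elements.

\subsection{Embedding the Kummer-like lattice}\label{sub:embed}

For a ternary code $\m C\subset\F_3^n=(A_2^*/A_2)^n$, let $\Lambda(\m C)$ be its
preimage in $(A_2^*)^n$; see appendix \ref{app:facts}. Proposition \ref{latticeP} says
that $P(-1)=\Lambda(\m A)$.

Let $\m Q\subset\F_3^\Pi$ be the six-dimensional space of polynomials of degree at most
$2$. For $\phi=ax^2+bxy+cy^2+(\text{affine terms})$, put
\[
\lambda(\phi)=(\lambda_\pI,\lambda_\pII,\lambda_\pIII):=(c-a+b,\;c-a-b,\;-a-c).
\]
This map induces an isomorphism $\m Q/\m A\to\F_3^3$. Define
\[
\m C_{12}:=\{(\phi,\lambda(\phi))\mid\phi\in\m Q\}\subset\F_3^\Delta .
\]

\begin{framed}
\begin{Lemma}\label{ternary}
We have $\m Q=\m A^\perp$, and non-zero elements of $\m Q$ have weight at least $3$.
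The code $\m C_{12}$ is self-dual of minimal weight $6$, so it is the extended ternary
Golay code.
\end{Lemma}
\end{framed}
\bpf
The sum over $\Pi$ of a monomial of degree at most $4$ is zero, except for $x^2y^2$,
whose sum is $1$. Hence $\m Q\perp\m A$, and $\m Q=\m A^\perp$ by dimension. Affine
functions take arbitrary values at any two points, so $\m A^\perp$ has no word of
weight $1$ or $2$. The same summation rule gives $\phi\cdot\phi=b^2-ac$, while
\[
\lambda(\phi)\cdot\lambda(\phi)=2(c-a)^2+2b^2+(a+c)^2=ac-b^2 .
\]
So $\m C_{12}$ is self-orthogonal of dimension $6$, and all its weights are divisible
by $3$. In a word of weight $3$, the part $\phi$ would already have weight $3$, forcing
$\lambda(\phi)=0$. But then $\phi$ is affine, and non-zero affine functions have weight
$6$ or $9$.
\epf

It follows that $N:=\Lambda(\m C_{12})$ is the Niemeier lattice of type $A_2^{12}$.

\begin{framed}
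\begin{Proposition}\label{embedding}
The lattice $P(-1)=\Lambda(\m A)$ is a primitive sublattice of $N$. If $P(-1)$ is
primitively embedded in a Niemeier lattice $\wh N$, then there is an isometry
$N\to\wh N$ which is the identity on $P(-1)$.
\end{Proposition}
\end{framed}
\bpf
Since $\ker\lambda=\m A$, the lattice $\Lambda(\m A)$ is the intersection of $N$ with
the real span of the nine summands labelled by $\Pi$. So it is primitive.

A root of $\wh N$ projects orthogonally into $\Lambda(\m A)^*=\Lambda(\m Q)$, whose
minimal norm is $2$ by lemma \ref{ternary}. The root is therefore orthogonal to
$\Lambda(\m A)$ or lies in its real span. In the second case it lies in $\Lambda(\m A)$
by primitivity, and then in $A_2^9$, because $\m A$ has minimal weight $6$. Thus nine
components of the root system of $\wh N$ are of type $A_2$. By fact (F1), the root
system is $A_2^{12}$.

Hence $\wh N=\Lambda(\wh{\m C})$ for a self-dual code
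$\wh{\m C}\subset\F_3^\Pi\oplus\F_3^3$ which contains $\m A\oplus0$ and has no words of
weight $3$. This code projects injectively into $\m A^\perp=\m Q$. By dimension, it is
the graph of a linear map $\wh\lambda\colon\m Q\to\F_3^3$ that vanishes on $\m A$. So
$\wh\lambda=s\circ\lambda$ for a linear map $s$ of $\F_3^3$, and $s$ is orthogonal
because both graphs are self-orthogonal. The only vectors of norm $1$ in $\F_3^3$ are
the standard basis vectors and their negatives. Therefore $s$ is a signed permutation.
Applying it to the last three summands gives the required isometry.
\epf

\subsection{The image in $M_{12}$}\label{sub:M12}

Exchanging the two simple roots of $A_2$ acts as $-1$ on $A_2^*/A_2$. We let signed
permutations act on $(A_2^*)^n$ by permuting the summands, with each sign $-1$ acting
as this exchange. By proposition \ref{symmetries}, a symmetry $f$ then acts on $P(-1)$
as the signed permutation $\phi\mapsto\eps(f)\,\phi\circ f^{-1}$ of $\F_3^\Pi$.

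\begin{framed}
\begin{Proposition}\label{onN}
Let $f\in G$ act on the summands labelled $\pI,\pII,\pIII$ by $\diag(1,1,\eps(f))$.
This extends the action of $G$ on $P(-1)$ to a faithful action on $N$.
\end{Proposition}
\end{framed}
\bpf
We must show that $\m C_{12}$ is preserved. Translations do not change $(a,b,c)$. The
map $\phi\mapsto-\phi\circ\beta^{-1}$ sends $(a,b,c)$ to $(-c,b,-a)$, which fixes
$\lambda_\pI$ and $\lambda_\pII$ and negates $\lambda_\pIII$. The action is faithful
because $G$ acts faithfully on $\Pi$.
\epf

By fact (F2), the induced permutations of the twelve summands lie in $M_{12}$. To write
them down, we label $\Delta$ by the second row of the following table, in which $xy$
stands for the point $(x,y)$. The third row will be used in subsection \ref{sub:M24}.
\begin{equation}\label{pointlabels}
\begin{array}{c|ccccccccc|ccc}
\Delta&00&01&02&10&11&12&20&21&22&\pI&\pII&\pIII\\\hline
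\text{label for }M_{12}&6&4&7&5&3&2&8&1&9&10&11&12\\
\text{label for }M_{24}&16&13&3&2&18&8&23&12&1&6&4&9
\end{array}
\end{equation}

\begin{framed}
\begin{Corollary}\label{inM12}
The action of $G$ on $\Delta$ is an injective homomorphism $\Theta\colon G\to M_{12}$,
given by
\begin{gather*}
\Theta(\alpha^1)=(1,4,3)(2,9,7)(5,8,6),\qquad\Theta(\alpha^2)=(1,9,8)(2,5,3)(4,7,6),\\
\Theta(\beta)=(1,9,2,3)(4,8,7,5).
\end{gather*}
\end{Corollary}
\end{framed}

Here and below, if $G$ is the smaller of the two groups, one replaces $\beta$ by
$\beta^2$.

\subsection{The image in $M_{24}$}\label{sub:M24}

We view subsets of $\Omega$ as binary words. For a point $t$, and for distinct
directions $d,d'$, define the eight-element sets
\begin{align*}
O_t&:=\{t\}\cup\{\text{the four lines through }t\}\cup\{\pI,\pII,\pIII\},\\
O_{d,d'}&:=\{\text{the six lines of direction }d\text{ or }d'\}
\cup\{\text{the two pairings that separate }d\text{ from }d'\}.
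\end{align*}
Let $\m C_{24}$ be their span. By its definition, this code is invariant under all
affine transformations of $\Pi$.

\begin{framed}
\begin{Lemma}\label{binary}
The code $\m C_{24}$ is the extended binary Golay code, and $\Delta$ is a dodecad.
\end{Lemma}
\end{framed}
\bpf
For distinct directions $d,d',d''$ we have $O_{d,d'}+O_{d',d''}=O_{d,d''}$. So the six
words $O_{d,d'}$ span a three-dimensional space $\m W$, whose only other non-zero word
is the set $W$ of all twelve lines. The nine $O_t$ are independent modulo $\m W$, as
one sees by restricting to $\Pi$. Hence $\dim\m C_{24}=12$. The word
$\Delta=W+\sum_tO_t$ belongs to the code.

Any two distinct generators share four or two elements, so all weights are divisible by
$4$. Suppose that $w$ has weight $4$, and let $S:=w\cap\Pi$. Then
$w\in\sum_{t\in S}O_t+\m W$, and $S$ is not empty. In each direction, $w$ contains
either the lines that meet $S$ in an odd number of points or those that meet $S$ in an
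even number. So $w$ contains a line in every direction in which both parities occur.
\begin{itemize}
\item If $|S|=1$ or $|S|=2$, there are four or three such directions, respectively.
\item If $|S|=3$, the direction joining two points of $S$ is one, and $w$ also contains
an odd number of pairings.
\item If $|S|=4$, one of the four lines through a given point of $S$ meets $S$ only
there. Both parities occur in its direction, since $|S|$ is even.
\end{itemize}
In each case $w$ has at least five elements, a contradiction. So the minimal weight is
$8$, and fact (F3) applies.
\epf

By facts (F2) and (F3), each of our two codes equips $\Delta$ with a Steiner system
$S(5,6,12)$ and hence with a copy of $M_{12}$.

\begin{framed}
\begin{Lemma}\label{same}
The two Steiner systems on $\Delta$ coincide. Thus restriction to $\Delta$ identifies
the stabilizer of $\Delta$ in $M_{24}$ with the group $M_{12}$ of subsection
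\ref{sub:M12}.
\end{Lemma}
\end{framed}
\bpf
For a line $\ell$, put $H_\ell:=\ell\cup\{\pI,\pII,\pIII\}$. For crossing lines
$\ell,\ell'$ of directions $d,d'$, put $H_{\ell,\ell'}:=\ell\cup\ell'\cup\{\pi\}$,
where $\pi$ is the pairing in which $d$ and $d'$ are partners. These $12+54$ sets and
their complements are $132$ distinct sets. Both systems have $132$ hexads and are
closed under complements. It therefore suffices to find $H_\ell$ and $H_{\ell,\ell'}$,
or their complements, in each of them.

Let $\ell,\ell'$ be the zero sets of affine functions $u,u'$. The function $1-u^2$ has
support $\ell$. Its word in $\m C_{12}$ has weight at least $6$, so it has support
$H_\ell$. The function $uu'$ is supported on the four points outside $\ell\cup\ell'$.
Moreover $\lambda_\pi(uu')=0$, because $\lambda_\pI$ vanishes on $x(x+y)$ and $y(x-y)$,
$\lambda_\pII$ on $x(x-y)$ and $y(x+y)$, and $\lambda_\pIII$ on $xy$ and $x^2-y^2$. So
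the word of $uu'$ has support $\Delta\setminus H_{\ell,\ell'}$.

In $\m C_{24}$, the word $W+\sum_{t\in\ell}O_t$ consists of $H_\ell$ and the two
parallels of $\ell$. The word $O_{d,d'}+\sum_{t\in\ell\cup\ell'}O_t$ consists of
$H_{\ell,\ell'}$ and the two other lines through $\ell\cap\ell'$. These are octads that
meet $\Delta$ in the required sets.
\epf

Label $\Delta$ by the third row of \eqref{pointlabels}, and label the lines as follows:
\begin{equation}\label{linelabels}
\begin{array}{c|cccc}
u&x&y&x+y&x-y\\\hline
\{u=0\}&17&19&10&5\\
\{u=1\}&24&7&20&22\\
\{u=2\}&11&15&21&14
\end{array}
\end{equation}
With these labels, $\m C_{24}$ is the copy of the Golay code used in
\cite{tw11,tw13,btuwz}; see appendix \ref{app:labels}.

\begin{framed}
\begin{Proposition}\label{inM24}
The action of $G$ on $\Omega$ is an injective homomorphism
$\vartheta\colon G\to M_{24}$. It is the composite of $\Theta$ with the inclusion of
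$M_{12}$ as the stabilizer of $\Delta$, and
\begin{align*}
\vartheta(\alpha^1)&=(1,3,8)(2,23,16)(12,13,18)\;(5,22,14)(10,20,21)(11,17,24),\\
\vartheta(\alpha^2)&=(1,23,12)(2,18,8)(3,16,13)\;(5,14,22)(7,15,19)(10,20,21),\\
\vartheta(\beta)&=(1,8,18,12)(2,13,23,3)\;(5,10)(17,19)(7,11,15,24)(14,21,22,20).
\end{align*}
\end{Proposition}
\end{framed}
\bpf
The group $G$ acts by affine maps, so it preserves $\m C_{24}$ and $\Delta$. On
$\Delta$ it acts by $\Theta$, and lemma \ref{same} applies. The cycles are those of
$\alpha^1,\alpha^2,\beta$ on the points \eqref{pointlabels} and on the lines
\eqref{linelabels}.
\epf

The combined symmetry group $(\Z_2)^4\rtimes A_8$ of the Kummer surfaces, as
constructed in \cite[\S4]{tw13}, is the stabilizer in $M_{24}$ of the octad
\[
O_{\rm Kum}=\{3,5,6,9,15,19,23,24\}.
\]

\begin{framed}
\begin{Theorem}\label{generation}
The combined symmetry group of the Kummer surfaces and the image $\vartheta(G)$ of the
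symmetry group of any $\Z_3$-orbifold K3 generate $M_{24}$. More generally, the
translations $\vartheta(\alpha^1),\vartheta(\alpha^2)$ generate $M_{24}$ together with
the stabilizer of any octad other than the six $O_{d,d'}$.
\end{Theorem}
\end{framed}
\bpf
The orbits of the translations on $\Omega$ are the nine points, the four triples of
parallel lines, and the three single pairings. An invariant octad must therefore
consist of two such triples and two pairings. As five elements determine an octad, it
is some $O_{d,d'}$. Any other octad is moved by a translation, and its stabilizer is a
maximal subgroup of $M_{24}$ by fact (F4). This proves the second claim. The first
follows, because $O_{\rm Kum}$ contains the label $3$, which is a point of $\Pi$.
\epf

As in \cite{btuwz}, the position of $O_{\rm Kum}$ relative to $\Pi$ is a choice, for
which we offer no geometric reason. The theorem shows that the outcome is the same for
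at least $753$ of the $759$ possible positions.

\appendix
\section{Lattices and codes}\label{app:facts}

Identify $A_2^*/A_2$ with $\F_3$ through the class of $\frac13(E^{(1)}+2E^{(2)})$,
where $E^{(1)},E^{(2)}$ are simple roots. The non-zero cosets have minimal norm
$\frac23$, and all their norms are congruent to $\frac23$ modulo $2$. The scalar
product of vectors in the cosets $i$ and $j$ is $\frac23ij$ modulo $1$. Hence
$\Lambda(\m C)^*=\Lambda(\m C^\perp)$, and $\Lambda(\m C)$ is even and unimodular
exactly when $\m C$ is self-dual. The coset of a non-zero word of weight $n$ has
minimal norm $\frac23n$.

We use the following standard facts; see \cite[Chs.~10, 11, 16, 18]{cs} and, for the
uniqueness of the codes, \cite[Ch.~20]{ms}.

\begin{description}
\item[(F1)] If a Niemeier lattice has roots, then they span a sublattice of rank $24$,
and all components of the root system have the same Coxeter number (Venkov). The only
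simply laced irreducible root system with Coxeter number $3$ is $A_2$.
\item[(F2)] Up to signed permutations there is one ternary $[12,6,6]$ code, the
extended ternary Golay code. The supports of its words of weight $6$ are the $132$
hexads of a Steiner system $S(5,6,12)$. In such a system the complement of a hexad is a
hexad. Its automorphism group is $M_{12}$, and this is the group of permutations
underlying the signed permutations that preserve the code.
\item[(F3)] Up to permutations there is one binary $[24,12,8]$ code, the extended
binary Golay code. Its automorphism group $M_{24}$ is transitive on the $759$ words of
weight $8$, the octads. These form a Steiner system $S(5,8,24)$, and two distinct
octads share $0$, $2$ or $4$ elements. The six-element intersections of octads with a
dodecad, that is, a word of weight $12$, form a system $S(5,6,12)$. Restriction maps
the stabilizer of the dodecad isomorphically onto the automorphism group of this
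system.
\item[(F4)] The stabilizer of an octad $O$ is $(\Z_2)^4\rtimes A_8$. It acts on $O$ as
$A_8$ and on the complement as the affine group of $\F_2^4$, whose translations fix $O$
pointwise. It is a maximal subgroup of $M_{24}$.
\end{description}

For completeness, we derive the maximality from the other assertions. Let $\m B$ be the
orbit of $O$ under a strictly larger subgroup. Then $|\m B|>1$ divides $759$, and we
must show that $|\m B|=759$. Take $O'\in\m B\setminus\{O\}$. If $O'$ is disjoint from
$O$, then by double transitivity on the complement of $O$, some image of $O'$ meets
$O'$ and differs from it. By transitivity on $\m B$, we may thus assume that $O'$ meets
$O$. If $|O\cap O'|=2$, then the translates of $O'\setminus O$ cover $\F_2^4$, but they
cannot partition it, since $6\nmid16$. So two distinct members of $\m B$ share at least
three, hence four, elements. We may thus assume that $|O\cap O'|=4$. Now $A_8$ is
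transitive on the $70$ four-element subsets of $O$, and the translations produce at
least four members of $\m B$ meeting $O$ in each of them. So $|\m B|>280>759/3$, as
required.

\section{Comparison of labellings}\label{app:labels}

The checks in this appendix serve only to identify our two codes with the labelled
copies in \cite{btuwz}.

\textbf{The ternary code.} Order $\Delta$ by the second row of \eqref{pointlabels}, and
change the signs of the coordinates $2,3,5$. The words of the six polynomials on the
right then become the rows on the left:
\[
\begin{array}{cccccc|cccccc@{\qquad}l}
0&+&+&+&+&+&+&0&0&0&0&0&1+x\\
-&0&+&-&-&+&0&+&0&0&0&0&1+y\\
-&+&0&+&-&-&0&0&+&0&0&0&-1-x-y\\
-&-&+&0&+&-&0&0&0&+&0&0&-1+x-x^2-xy+y^2\\
-&-&-&+&0&+&0&0&0&0&+&0&1-y-x^2+xy+y^2\\
-&+&-&-&+&0&0&0&0&0&0&+&x+y+x^2+y^2
\end{array}
\]
This is the generating matrix of \cite{btuwz}. The sign changes do not affect the
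permutations in $M_{12}$.

\textbf{The binary code.} Let $\F_4=\{0,1,\zeta,\bar\zeta\}$. The labels are arranged
in Conway's Miracle Octad Generator \cite[Ch.~11]{cs}, whose rows carry the values
shown:
\[
\begin{array}{c|cccccc}
0&23&24&1&11&2&22\\
1&19&3&20&4&10&18\\
\zeta&15&6&14&16&17&8\\
\bar\zeta&5&9&21&13&7&12
\end{array}
\]
The score of a set in a column is the sum of the row values of its elements in that
column. A set is a codeword exactly when it meets all six columns and the top row with
the same parity, and its scores have the form
$(a,b,c,h(1),h(\zeta),h(\bar\zeta))$ with $h(z)=az^2+bz+c$. The following basis of
$\m C_{24}$ satisfies both conditions, so the two twelve-dimensional codes are equal.
\[
\begin{array}{l|l|c|cccccc}
&\text{labels}&\text{parity}&\multicolumn{6}{c}{\text{scores}}\\\hline
O_{00}&16;\ 17,19,10,5;\ 4,6,9&0&\zeta&1&0&\bar\zeta&\bar\zeta&0\\
O_{01}&13;\ 17,7,20,14;\ 4,6,9&0&0&1&\bar\zeta&\zeta&1&0\\
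O_{02}&3;\ 17,15,21,22;\ 4,6,9&1&\zeta&0&\bar\zeta&1&\zeta&0\\
O_{10}&2;\ 24,19,20,22;\ 4,6,9&1&1&1&1&1&0&0\\
O_{11}&18;\ 24,7,21,5;\ 4,6,9&1&\bar\zeta&1&\bar\zeta&1&\bar\zeta&1\\
O_{12}&8;\ 24,15,10,14;\ 4,6,9&1&\zeta&1&\zeta&1&1&\zeta\\
O_{20}&23;\ 11,19,21,14;\ 4,6,9&0&1&1&1&1&0&0\\
O_{21}&12;\ 11,7,10,22;\ 4,6,9&0&0&1&0&1&\zeta&\bar\zeta\\
O_{22}&1;\ 11,15,20,5;\ 4,6,9&0&1&1&1&1&0&0\\\hline
O_{x,y}&17,24,11;\ 19,7,15;\ 4,6&0&\bar\zeta&\zeta&0&1&1&0\\
O_{x,x+y}&17,24,11;\ 10,20,21;\ 4,9&0&0&\bar\zeta&\zeta&1&\bar\zeta&0\\
O_{x,x-y}&17,24,11;\ 5,22,14;\ 6,9&1&\bar\zeta&1&\zeta&0&\zeta&0
\end{array}
\]
Finally, the correspondence between the two rows of labels in \eqref{pointlabels} is
the one by which \cite[\S3.3]{btuwz} places $M_{12}$ in $M_{24}$.

\end{document}
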